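\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Oo}{\mathscr O}
\newcommand{\Z}{\mathbf Z}
\newcommand{\m}{\boldsymbol\mu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}

\newtheorem*{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of asymptotic irreducibility for twisted orbifold sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that stacks of totally regular slope-semistable twisted sheaves of large discriminant on an $A_{N-1}$-orbisurface are normal and irreducible. This contains a theorem of Lieblich, who obtained irreducibility in the absence of stacky points.
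\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of \cite{L08}, with a stronger conclusion. Fix a field $k$ and positive integers $r$ and $N$ which are invertible in it.

\begin{theorem}
Let $X$ be an $A_{N-1}$-orbisurface with projective coarse space, $\X\to X$ a $\m_N$-gerbe, and $L$ a line bundle on $\X$. For $\Delta\in\mathbf Q$, write $\mathbf{Tw}^{ss}(r,L,\Delta)$ for the stack of totally regular slope-semistable $\X$-twisted sheaves with rank $r$, determinant $L$ and discriminant $\Delta$. This stack is of finite type over $k$, and the following hold.
\begin{enumerate}
\item For all sufficiently large $\Delta$ it is geometrically normal, and it is geometrically integral unless it is empty.
\item If it is non-empty for $\Delta$, it is non-empty for $\Delta+2r\ell$ for every integer $\ell>0$.
\item If $L$ is admissible and there is a locally free twisted sheaf of rank $r$ over $\bar k$, it is non-empty for arbitrarily large $\Delta$.
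\end{enumerate}
\end{theorem}

The terms are defined in Section \ref{s:notation}. Admissibility says that the stabilizers act on $L$ as they must on the determinant of a totally regular sheaf of rank $r$. If either hypothesis of (3) fails, the stack is empty for every $\Delta$.

Lieblich proves integrality when $X$ is a smooth projective surface. In the presence of stacky points he finds one geometrically integral component for arbitrarily large $\Delta$, using a Galois argument of de Jong and Starr, and leaves irreducibility open. Both of his results follow from the Theorem.

Our wording corrects three points in the statement printed in the introduction of \cite{L08}.
\begin{itemize}
\item Normality requires $\Delta\gg0$, as it does in the body of that paper. On a very general quintic surface, the moduli space of stable bundles of rank $2$, determinant $\Oo(-1)$ and $c_2=9$ is generically non-reduced \cite{MS}.
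\item The increment in (2) is $2r\ell$ and not $r\ell$. For untwisted sheaves on a smooth surface, $L$ determines $\Delta$ modulo $2r$.
\item Non-emptiness requires $L$ to be admissible. (When there are stacky points, the values of $\Delta$ which occur need not be integers.)
\end{itemize}

For ordinary sheaves over $\mathbf C$, generic smoothness in rank $2$ goes back to Donaldson \cite{D}, and the general theorem is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}. O'Grady's proof, streamlined in \cite[Chapter 9]{HL}, is the simplest one we know. Langer \cite{La06} carried it to positive characteristic, and Lieblich \cite{L07,L08} to twisted sheaves. We keep two of O'Grady's ideas: non-locally free sheaves are produced by elementary transformations along a curve, and double duals lower the discriminant. Like Gieseker and Li, who instead degenerate the surface, we consider only subsets of bounded codimension and compute no constants. The plan of merging components by adding singular points is also theirs. The family of extensions which does the merging in Section \ref{s:irred} is Lieblich's.

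The proof is simpler than these in four ways.

First, we do not try to preserve stability under elementary transformations. We let the sheaves become unstable by a bounded amount, and return to the stable locus with one estimate (Lemma \ref{l:nonstable}). The curve is fixed independently of $\Delta$. Segre invariants, the estimates for their loci, and the balancing of the degree of the curve against $\sqrt\Delta$ all disappear. The same estimate shows that stable sheaves exist, so they need no separate construction.

Second, we count obstructed sheaves together with a traceless map $E\to E\otimes\omega_X$. A single passage to the double dual then gives a contradiction, and there is no chain of boundary strata to follow.

Third, we compare connected components and use normality only to identify them with irreducible ones. We therefore do not need to find, in each component, an unobstructed sheaf of colength exactly one.

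Fourth, a count of commuting matrices (Lemma \ref{l:hull}) replaces the irreducibility theorem for Quot schemes \cite{EL}. It works equally well at stacky points, and this is why irreducibility holds for orbisurfaces.

No result of \cite{L08} is used. Beyond the general formalism of sheaves on stacks, we quote To\"en's Riemann--Roch formula, the covers of Kresch and Vistoli, two boundedness results of Langer, and, in rank one, Fogarty's theorem.

\section{Notation}\label{s:notation}

The assertions of the Theorem can be checked after a field extension, so we take $k$ algebraically closed and uncountable. We may then speak of the dimension of a countable union of constructible sets. When counting parameters we may fix discrete invariants, and stratify so that double duals vary in flat families.

The orbisurface $X$ is a smooth proper connected Deligne--Mumford surface with finitely many stacky points. The other points are called \emph{ordinary} and form a scheme $X^\circ$. The completion of $X$ at a point $p$ is $[\operatorname{Spec}k[[x,y]]/\m_{N_p}]$, where $x,y$ have weights $1,-1$, and $N_p$ is $N$ or $1$ according as $p$ is stacky or ordinary. In particular $\omega=\Oo_X(K)$ is trivial on each completion. Slopes are taken with respect to the pullback $H$ of a very ample divisor on the coarse space.

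A \emph{sheaf} means a coherent $\X$-twisted sheaf unless the context says otherwise, and (semi)stability means slope (semi)stability. In rank $r$ we put $\Delta=2rc_2-(r-1)c_1^2$, with degrees computed on $X$. The \emph{hull} $E^{\vee\vee}$ of a torsion free sheaf $E$ is locally free. We call $E$ a \emph{boundary sheaf} if it fails to be locally free at some ordinary point.

By Tsen's theorem there is a twisted line bundle on any smooth curve in $X^\circ$, and at the generic point of any curve. We use it to treat twisted sheaves there as ordinary ones.

The stabilizer of $\X$ at $p$ is a central extension of a cyclic group, hence abelian, so there is also a twisted line bundle on the completion at $p$. It identifies sheaves there with $\Z/N_p$-graded $k[[x,y]]$-modules. The derived fibre of $E$ thus has a class $[E]_p\in\Z[t]/(t^{N_p}-1)$, which is locally constant in flat families. The sheaf is \emph{totally regular} if each $[E]_p$ is a multiple of $\rho=1+t+\dots+t^{N_p-1}$. We call $L$ \emph{admissible} if, for each $p$, the integer $N_p$ divides $r$ and the fibre of $L$ is the determinant of the twisted representation of class $(r/N_p)\rho$.

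If $r=1$, the stack in the Theorem is empty or a Hilbert scheme of points on a smooth surface, and the Theorem follows from the smoothness and irreducibility of these schemes \cite{F}. \emph{From now on $r\geq2$.}

We index sheaves by the expected dimension
$$n(E)=\chi(\Oo_X)-\chi(E,E).$$
Let $\M(n)$ be the stack of torsion free sheaves $E$ of rank $r$ with $n(E)=n$, equipped with an isomorphism $\det E\cong L$. We suppress this isomorphism, since over a reduced base it exists locally if it exists on the fibres, and on one sheaf it is unique up to automorphisms. For $b\geq0$ consider the substacks
$$\M^s(n)\subset\M_0(n)\subset\M_b(n)\subset\M(n),$$
where $\M^s(n)$ is the stable locus and $\M_b(n)$ is defined by $\mu_{\max}(E)\leq\mu(E)+b$. Points of $\M^s(n)$ have automorphism group $\m_r$, so dimensions there are numbers of moduli. The totally regular semistable sheaves form an open and closed substack $\T(n)\subset\M_0(n)$.

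\section{Preliminaries on orbisurfaces and twisted sheaves}

We use without comment the algebraicity of the stack of sheaves \cite{L06}, Serre duality \cite{N}, and Harder--Narasimhan filtrations. Nothing in this section is new.

\subsection{The Riemann--Roch formula}

To\"en's theorem \cite{T} (see also \cite{LR}) reads
\begin{equation}\label{e:rr}
\chi(E,F)=\int_X\ch(E)^\vee\ch(F)\operatorname{td}_X+\delta(E,F),\qquad
\delta(E,F)=\frac1N\sum_p\sum_\zeta\frac{[E]_p(\bar\zeta)\,[F]_p(\zeta)}{|1-\zeta|^2},
\end{equation}
where $p$ runs over the stacky points and $\zeta\neq1$ over the complex $N$th roots of unity. The form $\delta$ is visibly symmetric and positive semidefinite; this positivity is also exploited in \cite{L08}. The form vanishes if one argument is totally regular. Hence $n(E)-\Delta(E)$ is the same for all totally regular $E$ of rank $r$, and it suffices to prove the Theorem for the stacks $\T(n)$, $n\in\Z$.

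Let $E\subset V$ be torsion free of rank $r$, with $T=V/E$ of finite length. Since $T\otimes\omega\cong T$, Serre duality gives
\begin{equation}\label{e:colength}
n(E)-n(V)=\chi(V,T)+\chi(E,T)=2\chi(V,T)-\chi(T,T).
\end{equation}
If $T$ is supported in $X^\circ$, this equals $2r\length T$, and passing from $V$ to $E$ changes neither the determinant, nor $\mu_{\max}$, nor total regularity. This proves part (2) of the Theorem.

\subsection{Uniformization and boundedness}

By \cite[Theorems 2.1 and 2.2]{KV}, a smooth proper tame Deligne--Mumford surface with projective coarse space has a finite flat cover by a smooth projective surface. Following \cite{L08}, fix such a cover $f\colon Y\to\X$, with $Y$ connected.

Descent data on a bounded family of sheaves on $Y$ are parametrized by a scheme of finite type, because $Y\times_\X Y$ is projective. So a set of sheaves on $\X$ is bounded if its pullback is. Likewise, Quot schemes on $\X$ are closed in Quot schemes on $Y$. The usual argument with Grothendieck's lemma \cite[1.7.9, 2.3.1]{HL} then shows that $\M^s(n)$ and $\M_b(n)$ are open in $\M(n)$.

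On $Y$ we have two results of Langer, valid in every characteristic.
\begin{itemize}
\item Torsion free sheaves with fixed Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family \cite[Theorem 4.2]{La04}.
\item For semistable $F_1,F_2$, the number $\hom(F_1,F_2)$ is bounded in terms of the ranks and an upper bound for $\mu(F_2)-\mu(F_1)$ \cite[Corollary 4.2]{La06}.
\end{itemize}

\begin{lem}\label{l:bounded}
Each $\T(n)$ is of finite type. Moreover, $\hom(E,F)$ and $\ext^2(E,F)$ are bounded as $E,F$ range over the torsion free sheaves of rank at most $r$ whose Harder--Narasimhan slopes lie in a fixed bounded interval.
\end{lem}

\begin{proof}
Let $h\colon Y\to X$ be the induced map, of degree $d$, and scale slopes on $Y$ so that pullback preserves them. Fix an embedding $h_*\Oo_Y\subset\Oo_X(aH)^{\oplus d}$. For $0\neq S\subset f^*E$, the twisted summand of $f_*S$ has slope $\mu(S)+\mu(h_*\Oo_Y)$ and lies in $E\otimes h_*\Oo_Y\subset E(aH)^{\oplus d}$. Thus $\mu_{\max}(f^*E)-\mu_{\max}(E)$ is bounded above by a constant.

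Both claims now follow from Langer's results. For the first, $r$, $L$ and $\Delta$ determine the Hilbert polynomial of $f^*E$. For the second, use $\Hom(E,F)\subset\Hom(f^*E,f^*F)$, the Harder--Narasimhan filtrations on $Y$, and Serre duality.
\end{proof}

Put $o(E)=\dim\Ext^2(E,E)_0=\dim\Hom(E,E\otimes\omega)_0$, where the subscript means traceless. By the lemma we can fix $\beta\geq0$ such that
$$o(E)\leq\beta\quad\text{and}\quad n(E)\geq-\beta$$
for all semistable $E$ of rank $r$ and determinant $L$.

\subsection{Families of sheaves}

Since $r$ is invertible, the infinitesimal automorphisms, deformations and obstructions of $E\in\M(n)$ lie in $\Ext^i(E,E)_0$ for $i=0,1,2$ (see \cite[2.A.11, \S4.5]{HL} and \cite[\S2.2]{L07}). So a smooth chart of $\M(n)$ of relative dimension $d$ is, near a point over $E$,
\begin{equation}\label{e:chart}
\text{the zero scheme of $o(E)$ functions on a smooth variety of dimension $n+d+o(E)$.}
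\end{equation}
In particular, every component through $E$ has dimension between $n$ and $n+o(E)$.

\begin{lem}\label{l:codim}
Let $Q\to\M(n)$ be a morphism from an irreducible variety.
\begin{enumerate}
\item Let $Z\subset\M(n)$ be irreducible and locally closed, and let $q\in Q$ map to $E\in Z$. The preimage of $Z$ has codimension at most $n+o(E)-\dim Z$ at $q$.
\item The points of $Q$ which give boundary sheaves, if there are any, form a set of dimension at least $\dim Q-r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stated number is the codimension of $Z$ in the smooth variety of \eqref{e:chart}. Taking preimages under a morphism to a smooth variety does not raise codimension.

(2) \'Etale locally on $X^\circ\times Q$, the family is the cokernel of a map of vector bundles whose ranks differ by $r$. It fails to be locally free where this map drops rank. That locus has codimension at most $r+1$ and is quasi-finite over $Q$.
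\end{proof}

The next lemma is Langton's \cite{Lt}. We include the argument (compare \cite[2.B.1]{HL}) to show that it applies on $\X$.

\begin{lem}\label{l:langton}
A flat family of semistable sheaves over a dense open subset of a smooth curve extends to such a family over the whole curve.
\end{lem}

\begin{proof}
Work over the local ring $R$ of a missing point, with uniformizer $\pi$. There is a flat extension $\E$ with torsion free special fibre $E$: embed the generic fibre in a constant locally free family and use properness of the Quot scheme. Let $B\subset E$ be the maximal destabilizing subsheaf and $G=E/B$. Choose $\E$ so that $(\mu(B),\rk B,\length G^{\vee\vee}/G)$ is lexicographically minimal, and suppose $G\neq0$.

Since $\Hom(B,G)=0$, the complete local ring of the relative Quot scheme at $G$ is a quotient of $\widehat R$. It is a proper quotient, because the generic fibre is semistable. So for some $j$ the quotient $G$ lifts to a quotient $\mathscr G$ of $\E$ flat over $R/\pi^j$, but does not lift over $R/\pi^{j+1}$. The special fibre of $\E'=\ker(\E\to\mathscr G)$ is an extension
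$$0\to G\to E'\to B\to0.$$
It does not split, since a retraction onto $G$ would give the lift $\E/\ker(\E'\to G)$ over $R/\pi^{j+1}$. By minimality, the maximal destabilizing subsheaf $B'\subset E'$ has slope $\mu(B)$, hence injects into $B$, and has the same rank. Thus $B/B'$ has finite length, and it is non-zero. Then $G\subsetneq E'/B'$ have the same hull, contrary to minimality.
\end{proof}

\section{Dimension estimates}

\subsection{Sheaves with a given hull}

The following count uses conormal spaces to nilpotent orbits, as in Lusztig's work on quivers \cite{Lu}.

\begin{lem}\label{l:hull}
Let $V$ be locally free of rank $r$. Consider the subsheaves $E\subset V$ of finite colength such that $n(E)-n(V)=m$ and $(V/E)|_{X^\circ}$ has length $\ell$. If there are any, then $m\geq2r\ell$, and they form a set of dimension at most
$$m/2+\ell\leq3m/4.$$
If $\ell=1$, those preserved by a given non-zero traceless map $\varphi\colon V\to V\otimes\omega$ form a set of dimension at most $m/2$.
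\end{lem}

\begin{proof}
Write $V/E=\bigoplus T_p$. By \eqref{e:colength} we have $m=\sum m_p$, with $m_p=2\hom(V,T_p)-\chi(T_p,T_p)$. Fix $p$ and the dimensions $d_i$, $i\in\Z/N_p$, of the graded pieces of $T_p$. They determine $\hom(V,T_p)$, and the Koszul resolution gives $\chi(T_p,T_p)=2\sum d_i^2-2\sum d_id_{i+1}$.

A module structure on this graded vector space is a pair of commuting nilpotent operators $x,y$ of degrees $1,-1$. By the graded Jordan form, the operators $x$ fall into finitely many orbits under $\Gamma=\prod\operatorname{GL}(d_i)$. The operators of degree $-1$ commuting with $x$ form the annihilator, under the trace pairing, of the tangent space $[\operatorname{Lie}\Gamma,x]$ to its orbit. So the pairs depend on at most $\sum d_id_{i+1}$ parameters. Now choose a surjection $V\to T_p$ and divide by the free action of $\Gamma$. The quotients at $p$ depend on at most
$$\hom(V,T_p)+\sum d_id_{i+1}-\sum d_i^2=m_p/2$$
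parameters. In particular $m_p\geq0$.

At an ordinary point $m_p=2r\length T_p$, whence $m\geq2r\ell\geq4\ell$. There the bound improves by one, because the identity commutes with $x$ and is not nilpotent. There are at most $\ell$ such points, and each moves with two parameters. This gives $m/2+\ell$.

If $\ell=1$, the quotient on $X^\circ$ is a point of $\mathbf P(V|_{X^\circ})$, which is irreducible of dimension $r+1$. As $r$ is invertible, $\varphi$ is not scalar at a general point. Invariance under $\varphi$ is therefore a proper closed condition, and the bound drops by one.
\end{proof}

\subsection{Sheaves which are not stable}

\begin{lem}\label{l:nonstable}
For fixed $b$ we have
$$\dim\bigl(\M_b(n)\setminus\M^s(n)\bigr)\leq\Bigl(1-\frac1{4r^2}\Bigr)n+O(1).$$
\end{lem}

\begin{proof}
A sheaf in this locus is an extension $0\to E_1\to E\to E_2\to0$ of torsion free sheaves of ranks $r_1,r_2>0$, with $\mu(E_1)\geq\mu(E)$. The Harder--Narasimhan slopes of $E_1$ and $E_2$ lie in a bounded interval depending only on $b$. Put $x_{ij}=-\chi(E_i,E_j)/r_ir_j$. Lemma \ref{l:bounded} gives
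$$\ext^1(E_i,E_j)=r_ir_jx_{ij}+O(1).$$
Thus the $x_{ij}$ are bounded below, and
$$n=\chi(\Oo_X)+\sum r_ir_jx_{ij}\leq r^2\sum x_{ij}+O(1).$$
For fixed $x_{ij}$, the choice of $E_1$, $E_2$ and the extension involves at most
$$\ext^1(E_1,E_1)+\ext^1(E_2,E_2)+\ext^1(E_2,E_1)=n-r_1r_2x_{12}+O(1)$$
parameters. So it suffices to show that $4x_{12}\geq\sum x_{ij}-O(1)$.

The class $w=[E_2]/r_2-[E_1]/r_1$ has rank zero, and $\xi=c_1(w)$ has bounded degree. Since $\delta$ is symmetric and positive semidefinite, \eqref{e:rr} gives
$$x_{12}+x_{21}-x_{11}-x_{22}=\chi(w,w)\geq-\xi^2,\qquad x_{12}-x_{21}=\xi\cdot K.$$
Adding twice the second relation to the first, we get
$$4x_{12}-\sum x_{ij}\geq K^2-(\xi-K)^2.$$
The right side is bounded below, by the Hodge index theorem on $Y$.
\end{proof}

\section{Asymptotic properties of the moduli stacks}

\subsection{Non-emptiness}

Every component of $\M_b(n)$ has dimension at least $n$, so Lemma \ref{l:nonstable} has the following consequence.

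\begin{cor}\label{c:dense}
For fixed $b$ and large $n$, the stable locus is dense in $\M_b(n)$. \qed
\end{cor}

\begin{proof}[Proof of part (3) of the Theorem]
It suffices to find one totally regular torsion free sheaf of rank $r$ and determinant $L$. Indeed, it lies in some $\M_b(n)$, and its subsheaves of colength $\ell$ at ordinary points lie in $\M_b(n+2r\ell)$. For large $\ell$ these deform to stable sheaves, which are again totally regular.

Let $V$ be locally free of rank $r$. As $L$ is admissible, $\det V\otimes L^{-1}$ descends to $X$. After twisting $V$ by a multiple of $H$, we may write it as $\Oo(C_1+\dots+C_s)$ with $C_i$ prime divisors. For each $i$ in turn, pass to the kernel of a quotient supported on $C_i$ with generic length one. The result is a sheaf $E$ of determinant $L$.

At a stacky point $p$, the class $[E]_p-(r/N)\rho$ has rank zero and trivial determinant, so it is divisible by $(1-t)^2$. Write it as $(2-t-t^{-1})\sum\lambda_it^i$ with $\lambda_i\in\Z$. If the $\lambda_i$ are all equal, it vanishes. Otherwise choose $i$ with $\lambda_i$ maximal and larger than one of its neighbours. The coefficient of $t^i$ in $[E]_p$ is then positive, so $E$ surjects onto the simple module of degree $i$ at $p$. That module has class $(2-t-t^{-1})t^i$, so passing to the kernel lowers $\lambda_i$ by one. This never lowers $\min\lambda_j$. After finitely many steps $E$ is totally regular.
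\end{proof}

\subsection{The boundary and normality}

\begin{prop}\label{p:boundary}
Fix $c\geq0$. For large $n$, every irreducible closed $Z\subset\M^s(n)$ with $\dim Z\geq n-c$ contains a boundary sheaf.
\end{prop}

\begin{proof}
Fix a smooth curve $C\subset X^\circ$ of genus $g\geq2$, linearly equivalent to a multiple of $H$, such that
$$C^2+1-g=\tfrac12(C^2-C\cdot K)>c+\beta+1.$$
Put $b=C\cdot H$, and let $\overline Z$ be the closure of $Z$ in $\M_b(n)$. It is enough to find a boundary sheaf in $\overline Z$. Indeed, such sheaves then form a set of dimension at least $n-c-r+1$ by Lemma \ref{l:codim}(2). For large $n$ one of them is stable by Lemma \ref{l:nonstable}, and so lies in $Z$.

Suppose, then, that all sheaves in $\overline Z$ are locally free on $X^\circ$.

\medskip
\emph{Step 1: some semistable sheaf in $\overline Z$ has non-stable restriction to $C$.}
Assume the contrary. Restriction maps an \'etale chart of $Z$ to the moduli space $M_C$ of stable bundles on $C$ of the relevant rank and degree. An irreducible component $\Phi$ of a non-empty fibre has dimension at least $n-c-\dim M_C$. By Lemma \ref{l:hull}, the sheaves in $\M^s(n)$ with a given hull form a set of dimension at most $\frac34(n+\beta)$. So for large $n$ there are two sheaves $E_0,E_1$ in $\Phi$ whose hulls $V_0,V_1$ are not isomorphic.

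Join them by an irreducible curve in $\Phi$, normalize it, and apply Lemma \ref{l:langton}. We obtain a family $\E$ of semistable sheaves in $\overline Z$ over a smooth connected projective curve $D$, with fibres $E_0,E_1$ at points $u_0,u_1$. All restrictions to $C$ are stable, and $D\to M_C$ is constant. After twisting by a line bundle from $D$, we may therefore identify $\E|_{C\times D}$ with $G\boxtimes\Oo_D$, where $G=E_0|_C$.

For any $j\geq1$ we now have an isomorphism $E_0\boxtimes\Oo_D\to\E$ over $(C\times D)\cup(jC\times u_0)$. The obstructions to extending it over $jC\times D$ lie in the groups
$$H^1\bigl(C\times D,\ \mathscr End(G)(-iC)\boxtimes\Oo_D(-u_0)\bigr),\qquad1\leq i<j.$$
These vanish by the K\"unneth formula, since neither factor has a non-zero section. Restricting to $u_1$ gives $V_0|_{jC}\cong V_1|_{jC}$.

For large $j$, Serre duality and Serre vanishing give $H^1(X,\mathscr Hom(V_0,V_1)(-jC))=0$, so this isomorphism lifts to a map $V_0\to V_1$. Its determinant is a non-zero constant. Hence $V_0\cong V_1$, a contradiction.

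\medskip
\emph{Step 2: elementary transformations.}
Take $E$ as in Step 1. There is an exact sequence $0\to G'\to E|_C\to G''\to0$ of bundles of ranks $r',r''>0$ with $\mu(G')\geq\mu(G'')$. The sheaf $F=\ker(E\to G'')$ is locally free along $C$, and we have
$$0\to G''(-C)\to F|_C\to G'\to0,\qquad\ker(F\to G')=E(-C).$$
Let $Q$ be an irreducible component, through the quotient $G'$, of the Quot scheme of $F|_C$. By \cite[2.2.8]{HL},
$$\dim Q\geq\chi(G''(-C),G')\geq r'r''(C^2+1-g)>r'r''+c+\beta.$$
For a quotient $G_q$ in $Q$, put $E_q=\ker(F\to G_q)(C)$. These sheaves form a flat family through $E$, and each has determinant $L$. They lie in $\M_b(n)$ because $E_q\subset E(C)$.

As $E$ is semistable, $o(E)\leq\beta$. So Lemma \ref{l:codim}(1) gives a closed subvariety $Q'\subset Q$, with $\dim Q'>r'r''$, such that $E_q\in\overline Z$ for all $q\in Q'$. These $E_q$ are locally free along $C$. Hence $G_q$ has projective dimension one on $X$, and is a vector bundle on $C$.

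We thus have a morphism from $C\times Q'$ to the Grassmann bundle of rank $r'$ quotients of $F|_C$. The fibres of this bundle have dimension $r'r''$, and $Q'$ is projective. So, given $x\in C$, the morphism contracts $x\times D'$ for some complete irreducible curve $D'\subset Q'$. By the rigidity lemma it contracts $x'\times D'$ for every $x'\in C$. Then all points of $D'$ are the same quotient, which is absurd.
\end{proof}

Let $P(n)$ be the stack of pairs $(E,\varphi)$, where $E\in\M^s(n)$ and $\varphi\in\Hom(E,E\otimes\omega)_0$ is non-zero and taken up to scalars. It is the projectivization of the relative $\Ext^2_0$ sheaf, hence proper over $\M^s(n)$, and its fibres have dimension less than $\beta$. Put
$$e(n)=\dim P(n)-n\leq2\beta,$$
with $\dim\emptyset=-\infty$.

\begin{prop}\label{p:obstructed}
We have $e(n)\to-\infty$ as $n\to\infty$.
\end{prop}

\begin{proof}
Suppose that $e=\limsup e(n)$ is finite. Take a large $n$ with $e(n)=e$, and a component $P\subset P(n)$ of dimension $n+e$. Its image in $\M^s(n)$ is closed of dimension at least $n+e-\beta$, so it contains a boundary sheaf by Proposition \ref{p:boundary}. By Lemma \ref{l:codim}(2), the boundary sheaves give a subset of $P$ of dimension at least $n+e-r+1$. We may fix on this subset the invariants $m$ and $\ell\geq1$ of the inclusion $E\subset E^{\vee\vee}$, as in Lemma \ref{l:hull}.

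Send $(E,\varphi)$ to $(E^{\vee\vee},\varphi^{\vee\vee})\in P(n-m)$. By Lemma \ref{l:hull}, the fibres have dimension at most $m/2+\ell-\epsilon$, where $\epsilon=1$ if $\ell=1$ and $\epsilon=0$ otherwise. Therefore
$$e(n-m)-e\geq m/2-\ell-r+1+\epsilon.$$
The right side is at least $m/4-r+1$, so $m$ is bounded independently of $n$. It is also at least $(r-1)(\ell-1)+\epsilon\geq1$. Thus $e(n-m)\geq e+1$ for arbitrarily large values of $n-m$, contrary to the definition of $e$.
\end{proof}

\begin{cor}\label{c:normal}
For large $n$, the stack $\M_0(n)$ is a normal local complete intersection of pure dimension $n$, and every component of $\T(n)$ contains a locally free sheaf.
\end{cor}

\begin{proof}
By Lemma \ref{l:nonstable} and Proposition \ref{p:obstructed}, for large $n$ the locus $o(E)>0$ in $\M_0(n)$ has dimension at most $n-2$. By \eqref{e:chart}, the stack is then of pure dimension $n$, a local complete intersection, and smooth in codimension one. It is normal by Serre's criterion.

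Suppose that a component of $\T(n)$ contains no locally free sheaf. Its general member $E$ is stable, with hull $V$ and $T=V/E\neq0$. We have $\chi(V,T)>0$, and $\chi(E,T)>0$ by total regularity. So $m=n-n(V)$ is positive by \eqref{e:colength}. Lemma \ref{l:hull} gives
$$n\leq\dim\M^s(n-m)+3m/4.$$
Since $\dim\M^s(n-m)\leq n-m+\beta$, we get $m\leq4\beta$. But then $n-m$ is large, so $\dim\M^s(n-m)=n-m$, and the inequality forces $m\leq0$.
\end{proof}

\subsection{Irreducibility}\label{s:irred}

Let $\Xi(n)$ be the finite set of connected components of $\T(n)$. Consider the stack of sheaves in $\T(n)$ equipped with a quotient of length one at an ordinary point. It is proper over $\T(n)\times X^\circ$, and its fibres are non-empty projective spaces, so its set of connected components is also $\Xi(n)$. Taking the kernel therefore defines a map
$$\tau\colon\Xi(n)\to\Xi(n+2r).$$
If $E\in\T(n)$ has component $[E]$, then every subsheaf of colength $\ell$ with quotient supported in $X^\circ$ lies in $\tau^\ell[E]$.

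\begin{prop}\label{p:merge}
For large $n$, the map $\tau$ is surjective, and any two elements of $\Xi(n)$ have the same image under some iterate of $\tau$.
\end{prop}

\begin{proof}
By Corollary \ref{c:dense} and Proposition \ref{p:boundary}, each component of $\T(n+2r)$ contains a boundary sheaf $F$. Choose a subsheaf of $F^{\vee\vee}/F$ of length one at an ordinary point. Its preimage $E$ lies in $\T(n)$, and $\tau[E]=[F]$. This proves surjectivity.

For the second claim we follow \cite[\S3.2.4]{L07}. By Corollary \ref{c:normal} the two components contain locally free sheaves $E_1,E_2$. Put $W=E_1(-aH)$, with $a$ large. Then $\Hom(W,E_i)$ surjects onto the $1$-jets of maps at each ordinary point, and onto the equivariant maps of fibres at each stacky point.

By total regularity, a general map $W\to E_i$ is an isomorphism at the stacky points. Among $1$-jets of square matrices on a surface, those whose determinant has zero $1$-jet have codimension $3$: corank at least two has codimension $4$, and on the corank one locus the vanishing of the differential imposes two further conditions. So a general map has smooth determinant divisor, and gives an exact sequence
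$$0\to W\to E_i\to M_i\to0$$
with $M_i$ a twisted line bundle on a smooth curve $C_i\in|raH|$ contained in $X^\circ$. By \eqref{e:rr} we have $\chi(W,E_1)=\chi(W,E_2)$, hence $\chi(W,M_1)=\chi(W,M_2)$.

Consider the stack of all such pairs $(C,M)$ with this value of $\chi(W,M)$. It is smooth over an open subset of $|raH|$. Its non-empty fibres are Picard stacks of fixed degree on smooth connected curves, so it is irreducible. Let $S$ be a quasi-compact open substack containing both $(C_i,M_i)$. For large $j$, the groups
$$\Ext^s(M(-jH),W)=H^{s-1}\bigl(C,M^\vee\otimes W(C+jH)\bigr)$$
vanish on all of $S$ for $s\neq1$. The extensions
$$0\to W\to F\to M(-jH)\to0$$
are then parametrized by a vector bundle over $S$. Each $F$ is totally regular of determinant $L$. Those which are torsion free and semistable form an open, hence irreducible, substack of this bundle.

Embed $M_i(-jH)$ in $M_i$ by a general section of $\Oo(jH)$, and let $F_i\subset E_i$ be its preimage. Both $F_i$ belong to this irreducible family. Both have colength $\ell=jraH^2$, with quotient supported in $X^\circ$. Hence $\tau^\ell[E_1]=\tau^\ell[E_2]$.
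\end{proof}

\begin{proof}[Proof of part (1) of the Theorem]
Fix $n_0$ beyond which Corollary \ref{c:normal} and Proposition \ref{p:merge} apply. For each $n$ with $n_0\leq n<n_0+2r$ we have surjections of finite sets
$$\Xi(n)\to\Xi(n+2r)\to\Xi(n+4r)\to\cdots$$
which eventually identify any two elements. Thus $\T(n)$ is connected or empty for all large $n$. It is normal by Corollary \ref{c:normal}, and so it is integral whenever it is non-empty.
\end{proof}

\end{document}
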